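\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\bf R}}
\def\P{{\bf P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\def\HS{{\rm HS}}

\begin{document}

\title[Chi-square bounds on the sphere]{Chi-square bounds for second order concentration on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper bound on the Hessian of a function on the sphere is shown to imply
that its Laplace transform is dominated by that of a chi-square distribution.
This gives second order concentration with optimal dimension-free constants,
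as well as a Bernstein-type inequality in which the variance replaces the
Hilbert-Schmidt norm of the Hessian.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Throughout, $\sigma_{n-1}$ is the uniform probability measure on the unit
sphere $S^{n-1} \subset \R^n$, $n \geq 3$. Means, variances, orthogonality and
the norm $\|\cdot\|_2$ refer to this measure. The spherical Hessian
$f''_S(\theta)$ of a function $f$ is viewed as a symmetric operator on the
tangent space $\theta^\perp$, with operator norm $\|f''_S\|$ and
Hilbert-Schmidt norm $\|f''_S\|_\HS$. We write $I$ for the identity on
$\theta^\perp$, so that $f''_S \leq I$ means that at every point all
eigenvalues of the Hessian are at most 1.

Lipschitz functions on the sphere fluctuate at the scale $\frac{1}{\sqrt n}$.
Bobkov, Chistyakov and G\"otze [B-C-G, Theorem 1.1] found conditions under
which this scale drops to $\frac1n$: If $f$ is orthogonal to the affine
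functions, $\|f''_S\| \leq 1$, and
\begin{equation}\label{HS}
\int \|f''_S\|_\HS^2\,d\sigma_{n-1} \leq b^2 \qquad (b \geq 0),
\end{equation}
then
\begin{equation}\label{BCG}
\int \exp\Big\{\frac{n-1}{2(1+b^2)}\,|f|\Big\}\,d\sigma_{n-1} \leq 2.
\end{equation}
Their result has been extended to other measures, to higher orders, and to
Stiefel and Grassmann manifolds, cf. [G-S1], [B-G-S], [G-S2]. The moment
method used by Adamczak and Wolff [A-W] and in [B-G-S] leads, under the same
hypotheses, to bounds of Hanson-Wright type,
$$
\sigma_{n-1}\{n\,|f| \geq x\} \leq 2\exp\big\{-c\min(x^2/b^2,\,x)\big\},
$$
with a small absolute constant $c>0$; a recent survey is [S]. Another approach
to second order deviations, through covariance identities, is due to Bobkov
and Duggal [B-D].

As far as we know, these works do not identify the optimal constants. One may
hope that the worst functions are quadratic forms, whose distributions in high
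dimension are of chi-square type. We show that this is so at the level of
Laplace transforms, and that an upper bound on the Hessian is sufficient.

\begin{theorem}\label{T1}
Let a $C^2$-smooth function $f$ on $S^{n-1}$ be orthogonal to all affine
functions. If $f''_S \leq I$ and \eqref{HS} holds, then
\begin{equation}\label{main}
\int e^{t(n-2) f}\,d\sigma_{n-1} \leq \Big(\frac{e^{-t}}{1-t}\Big)^{b^2/2},
\qquad 0 \leq t < 1.
\end{equation}
\end{theorem}

The right-hand side is the Laplace transform of $\frac12(\chi^2 - b^2)$, where
$\chi^2$ has the chi-square distribution with $b^2$ degrees of freedom. For
every integer value of $b^2$ and every $t$, it is attained in the limit
$n \to \infty$ by functions with $\|f''_S\| \leq 1$. The factor $n-2$ cannot
be replaced with $n+1$ in any dimension; we do not determine its best value
between these two numbers.

When $\|f''_S\| \leq 1$, one may apply \eqref{main} to $\pm f$ with
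$t = \frac{n-1}{2(n-2)} \leq \frac34$. This gives
$\int e^{(n-1)|f|/2}\,d\sigma_{n-1} \leq 2^{1+b^2}$, and hence \eqref{BCG}.
Other choices of $t$ give more.

\begin{corollary}\label{C}
Under the assumptions of Theorem \ref{T1},
\begin{equation}\label{LM}
\sigma_{n-1}\big\{(n-2) f \geq b\sqrt{x} + x\big\} \leq e^{-x}, \qquad x>0.
\end{equation}
If in addition $\|f''_S\| \leq 1$, then
\begin{equation}\label{psi1}
\int \exp\Big\{\frac{n-2}{1+1.1\,b}\,|f|\Big\}\,d\sigma_{n-1} \leq 2.
\end{equation}
\end{corollary}

The bound \eqref{LM} has the same constants as the inequality of Laurent and
Massart [L-M] for Gaussian quadratic forms. Neither the coefficient of
$b\sqrt x$ nor that of $x$ may be replaced with a smaller absolute constant,
even at the expense of the other one.

In fact, both the orthogonality and the condition \eqref{HS} can be removed.
What controls the Laplace transform is the variance of $f$ itself. Put
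$$
\psi(t) = -\log(1-t) - t, \qquad t<1.
$$

\begin{theorem}\label{T2}
Let $f$ be a $C^2$-smooth function on $S^{n-1}$ with mean zero, and let $l$ be
its orthogonal projection to the space of linear functions. If $f''_S \leq I$,
then for $0 \leq t < 1$,
\begin{equation}\label{var}
\log \int e^{t(n-2) f}\,d\sigma_{n-1} \leq (n+3)^2\,
\Big[\frac{t^2}{2(1-t)}\,\|l\|_2^2 + \psi(t)\,\|f-l\|_2^2\Big].
\end{equation}
In particular, for all $x>0$,
\begin{equation}\label{Bern}
\sigma_{n-1}\Big\{f \geq \frac{n+3}{n-2}\,\sqrt{2x\Var(f)} + \frac{x}{n-2}\Big\}
\leq e^{-x}.
\end{equation}
\end{theorem}

The bound \eqref{var} is also attained as $n \to \infty$, now with non-central
chi-square limits. For $f$ orthogonal to the affine functions, \eqref{HS}
implies $2n(n+2)\Var(f) \leq b^2$, cf. [B-C-G]. There is no converse: the
integral in \eqref{HS} weights the harmonics of degree $d$ by factors growing
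like $d^4$. So, even up to constants, \eqref{Bern} may be much stronger than
bounds in terms of $b$.

The closest results of this kind known to us concern convex functions in Gauss
space. Their lower deviations are controlled by the variance, as was
discovered by Paouris and Valettas [P-V] and sharpened by Valettas [V] and
Chen [Ch]. On the sphere, all geodesically convex functions are constant, and
Theorem \ref{T2} may be regarded as a substitute.

Under a two-sided condition on the Hessian, the variance describes the Laplace
transform of each individual function, and not just the worst case.

\begin{theorem}\label{T3}
Let $f$ be a $C^2$-smooth function on $S^{n-1}$ with mean zero and
$\|f''_S\| \leq 1$, and put $v = (n-2)^2\Var(f)$. Then, with an absolute
constant $C$,
$$
(1 - C|t|)\,\frac{vt^2}{2} \, \leq \, \log \int e^{t(n-2) f}\,d\sigma_{n-1}
\, \leq \, \frac{n+7}{n-2}\ \frac{vt^2}{2(1-|t|)}, \qquad |t|<1.
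$$
\end{theorem}

Choosing $t = y/\sqrt v$ with $y$ fixed, we see that, for a sequence of such
functions $f_n$ on $S^{n-1}$, the distributions of $f_n/\|f_n\|_2$ tend to the
standard normal law as soon as $n\|f_n\|_2 \to \infty$. In contrast with the
second order Poincar\'e inequalities of Chatterjee [C], no comparison between
the variance and the gradient is needed.

The upper bounds are proved by optimal transport. Retaining the
log-determinant remainder in a transport-entropy inequality is a known device,
cf. [B-K], [F-I-L], [CE2]. We dualize this remainder by means of an arbitrary
field of symmetric matrices $M$ (Section 2). The field is then chosen as a
resolvent of the Hessian, so that it inherits an upper bound from $f''_S$,
while its $L^2$-norm is controlled by $\|f\|_2$ (Section 3). Theorems \ref{T1}
and \ref{T2} are derived in Section 4, Theorem \ref{T3} in Section 5, and the
claims about optimality in Section 6. Two commutation formulas are verified in
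the Appendix.

From now on we drop the subscripts in $\sigma_{n-1}$ and $f''_S$; all
derivatives are spherical. The dimension and the Ricci curvature of the sphere
are denoted by
$$
m = n-1, \qquad \rho = n-2.
$$

\section{{\bf Transport Bound with a Matrix Parameter}}

\noindent
By a matrix field we mean a smooth family $M = M(\theta)$ of symmetric
operators on the tangent spaces. Its divergence is the vector field
$(\dv M)_i = \sum_j \nabla_j M_{ij}$, where $\nabla_j$ are the covariant
derivatives in an orthonormal frame. We split $M$ into traceless and scalar
parts,
$$
M = M^0 + aI, \qquad a = \tfrac1m \Tr M,
$$
and introduce the quadratic form
$$
R(M) = \frac{\rho + 13/3}{m}\,\|M^0\|_\HS^2 + (6\rho+1)\,a^2.
$$

The function $\psi(x)/x^2 = \int_0^1 \frac{y}{1-xy}\,dy$ is increasing on
$(-\infty,1)$. Hence, given $0<c<1$,
\begin{equation}\label{beta}
\psi(x) \leq \frac{\beta}{2}\,x^2 \ \ \text{for all } x \leq c,
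\qquad \text{where} \ \ \beta = \frac{2\psi(c)}{c^2} \leq \frac{1}{1-c}.
\end{equation}

\begin{proposition}\label{P1}
Let $f$ be $C^2$-smooth with mean zero and $f'' \leq I$. For any matrix field
$M \leq cI$ with $0<c<1$, and any $0<t<1$,
$$
\log \int e^{t\rho f}\,d\sigma \leq
\frac{1}{2\rho(1-t)} \int |t\rho\,\nabla f + \dv M|^2\,d\sigma +
\frac{\beta}{2} \int R(M)\,d\sigma.
$$
\end{proposition}

The curvature enters the proof through the function
$$
p = p(r) = 1 - r\cot r = \frac{r^2}{3} + \frac{r^4}{45} + \dots,
\qquad 0 \leq r < \pi,
$$
all of whose Taylor coefficients are non-negative.

\begin{lemma}\label{L1}
For all $0 \leq r < \pi$ and $\tau<1$,
$$
\log\frac{r}{\sin r} + (1-\tau)\,p(r) \geq \frac{r^2}{2} - 2\psi(\tau).
$$
\end{lemma}

\begin{proof}
The inequality $\log y \leq y-1$ with $y = (1-\tau)(1+\frac p2)$ gives
$(1-\tau)p \geq 2\log(1+\frac p2) - 2\psi(\tau)$. So it is enough to see that
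$$
F(r) = \log\frac{r}{\sin r} + 2\log\Big(1+\frac p2\Big) - \frac{r^2}{2}
$$
is non-negative. We have $F(0)=0$ and $p' = r + (p^2-p)/r$. Therefore,
$$
F'(r) = \frac pr + \frac{2p'}{2+p} - r = \frac{p\,(3p - r^2)}{r\,(2+p)} \geq 0.
\qedhere
$$
\end{proof}

Let us recall the facts about optimal transport that will be needed. With a
function $u$ on the sphere we associate the map
$T(\theta) = \exp_\theta(\nabla u(\theta))$. Write $\nabla u = re$, where
$r = |\nabla u|$ and $e$ is a unit tangent vector (arbitrary if $r=0$), and
put $Q = I - e \otimes e$, a projection of rank $\rho$. If $u$ is smooth and
$r<\pi$, the Jacobian of $T$ equals
\begin{equation}\label{Jac}
J = \Big(\frac{\sin r}{r}\Big)^{\rho} \det A, \qquad A = I - p(r)\,Q + u''.
\end{equation}

Now let $q$ be a continuous positive probability density with respect to
$\sigma$. By McCann's theorem [M], there is a Lipschitz, locally semi-convex
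function $u$ such that $T$ pushes $\sigma$ forward to $q\,d\sigma$. Its Hessian
$u''$ exists almost everywhere in the sense of Aleksandrov. According to
Cordero-Erausquin, McCann and Schmuckenschl\"ager [C-M-S, Section 4], almost
everywhere
\begin{equation}\label{MA}
r<\pi, \qquad A \geq 0, \qquad q(T)\,J = 1,
\end{equation}
with $A$ and $J$ defined by \eqref{Jac}; a summary is given in
[CE1, Section 2]. By semi-convexity, the distributional Hessian of $u$ is a
matrix-valued measure with absolutely continuous part $u''\,d\sigma$ and with
a non-negative singular part. Thus $u''$ is integrable, and for every matrix
field $N \geq 0$,
\begin{equation}\label{IBP}
\int \Tr(Nu'')\,d\sigma \leq -\int \langle \dv N,\nabla u\rangle\,d\sigma.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $\Lambda = \log\int e^{t\rho f}d\sigma$ and apply the above to
$q = e^{t\rho f - \Lambda}$. By Taylor's formula along the geodesic from
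$\theta$ to $T(\theta)$,
\begin{equation}\label{Taylor}
\Lambda = t\rho f(T) - \log q(T) \leq
t\rho\,\Big(f + \langle\nabla f,\nabla u\rangle + \frac{r^2}{2}\Big) - \log q(T).
\end{equation}

To estimate the last term, put $N = I-M > 0$ and $\tau = \frac1\rho\Tr(MQ)$,
so that $\tau \leq c$. By \eqref{MA}, $A$ is positive definite almost
everywhere, and then $NA$ has positive eigenvalues. Hence
$$
\log\det N + \log\det A \leq \Tr(NA) - m = -\Tr M - \rho(1-\tau)\,p + \Tr(Nu'').
$$
Here $-\log\det N - \Tr M = \Tr\psi(M)$. Using \eqref{MA} and Lemma \ref{L1},
we get
\begin{align}
\log q(T) &= \rho\log\frac{r}{\sin r} - \log\det A \nonumber\\
&\geq \frac{\rho r^2}{2} - 2\rho\,\psi(\tau) - \Tr\psi(M) - \Tr(Nu''). \label{logq}
\end{align}

Next, $\tau = a - \frac1\rho\langle M^0e,e\rangle$. Since $M^0$ is traceless
and $\|e\otimes e - \frac1m I\|_\HS^2 = \frac\rho m$, we have
$\langle M^0e,e\rangle^2 \leq \frac{\rho}{m}\|M^0\|_\HS^2$. The inequality
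$(x+y)^2 \leq \frac52x^2 + \frac53y^2$ therefore gives
$$
2\rho\tau^2 \leq 5\rho a^2 + \frac{10}{3m}\,\|M^0\|_\HS^2,
$$
and by \eqref{beta},
$$
2\rho\,\psi(\tau) + \Tr\psi(M) \leq
\frac\beta2\,\big(2\rho\tau^2 + \|M^0\|_\HS^2 + ma^2\big) \leq \frac\beta2\,R(M).
$$
We insert this bound and \eqref{logq} in \eqref{Taylor}, integrate, and apply
\eqref{IBP} with $\dv N = -\dv M$. The result is
$$
\Lambda \leq \int \Big(\langle t\rho\,\nabla f + \dv M,\nabla u\rangle -
\frac{\rho(1-t)}{2}\,|\nabla u|^2\Big)\,d\sigma + \frac\beta2\int R(M)\,d\sigma.
$$
Maximization of the first integrand over the vector $\nabla u$ finishes the
proof.
\end{proof}

\section{{\bf Resolvents of the Hessian}}

\noindent
The Laplacian acts on matrix fields by $\Delta M = \sum_j \nabla_j\nabla_j M$.
For a smooth function $w$, we have (cf. the Appendix)
\begin{equation}\label{comm}
\dv w'' = \nabla(\Delta w + \rho w), \qquad
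\Delta(w'') = (\Delta w)'' + 2m\,(w'')^0.
\end{equation}
Pointwise bounds will be obtained from the usual maximum principle for
tensors, in the following form.

\begin{lemma}\label{L2}
If a matrix field $B$ satisfies $\alpha B - \Delta B + \gamma B^0 \leq \kappa I$
with constants $\alpha>0$ and $\gamma,\kappa \geq 0$, then
$B \leq \frac\kappa\alpha I$.
\end{lemma}

\begin{proof}
Let $(\theta,e)$ maximize $\langle B(\theta)e,e\rangle$ over all points and all
unit tangent vectors. Moving $e$ by parallel transport along $m$ orthogonal
geodesics through $\theta$, we see that $\langle \Delta B\,e,e\rangle \leq 0$
at $\theta$. Also $\langle B^0e,e\rangle \geq 0$, since the largest eigenvalue
is at least the average one. Hence $\alpha\langle Be,e\rangle \leq \kappa$.
\end{proof}

Let $f_d$ be a spherical harmonic of degree $d \geq 1$. Then
$$
\Delta f_d = -m\ell f_d, \qquad \ell = \ell_d = \frac{d(d+\rho)}{m}.
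$$
Note that $\ell_1 = 1$, and $\ell_d > 2$ for $d \geq 2$. Write
$f_d'' = B_d - \ell f_d I$, where $B_d$ is the traceless part. The identities
\eqref{comm} become
\begin{equation}\label{Bd}
\dv B_d = -\rho(\ell-1)\,\nabla f_d, \qquad \Delta B_d = -m(\ell-2)\,B_d.
\end{equation}
Integration by parts gives
$\int \Tr(B_dB_{d'})\,d\sigma = -\int\langle\dv B_d,\nabla f_{d'}\rangle\,d\sigma$.
So the fields $B_d$ are mutually orthogonal in $L^2$, as are the gradients
$\nabla f_d$, and
\begin{equation}\label{norms}
\int|\nabla f_d|^2\,d\sigma = m\ell\,\|f_d\|_2^2, \qquad
\int\|B_d\|_\HS^2\,d\sigma = \rho m\,\ell(\ell-1)\,\|f_d\|_2^2.
\end{equation}

We can now define the field to be used in Proposition \ref{P1}. Fix $0<t<1$
and put
$$
s = \sqrt{1-t}, \qquad c = 1-s, \qquad
\nu = \nu_d = \frac{\rho(\ell+1)}{\rho(\ell+1)+\ell}.
$$
In sums over $d$, the index of $\ell$ and $\nu$ is omitted.

\begin{proposition}\label{P2}
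Let $f = \sum_{d\geq1}f_d$ be a finite sum of spherical harmonics with
$f'' \leq I$. Then the matrix field
$$
M = t\,\sum_{d\geq1}\nu\,\Big[\frac{B_d}{\ell-1+s} - \frac{\ell f_d}{\ell+1+s}\,I\Big]
$$
satisfies $M \leq cI$, and
\begin{equation}\label{res}
t\rho\,\nabla f + \dv M = t\rho s\,\sum_{d\geq1}
\Big[\frac{\nu}{\ell-1+s} + \frac{1-\nu}{\ell+1+s}\Big]\,\nabla f_d.
\end{equation}
\end{proposition}

\begin{proof}
Let $h = \sum_d f_d/(\rho+m\ell)$, so that $\rho h - \Delta h = f$. By
\eqref{comm},
$$
\rho h'' - \Delta(h'') + 2m\,(h'')^0 = f'' \leq I,
$$
and Lemma \ref{L2} yields $h'' \leq \frac1\rho I$. Consequently, the function
$$
g = \frac\rho m\,(f+h) = \sum_{d\geq1}\nu f_d
$$
satisfies $g'' \leq I$. By the second identity in \eqref{Bd},
$$
m(1+s)\,M - \Delta M = mt\,g'' \leq mt\,I.
$$
Another application of Lemma \ref{L2} gives $M \leq \frac{t}{1+s}\,I = cI$.

Finally, by the first identity in \eqref{Bd} and the relation
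$\nu\ell = \rho(1-\nu)(\ell+1)$,
$$
\dv M = -t\rho\,\sum_{d\geq1}\Big[\nu\,\frac{\ell-1}{\ell-1+s} +
(1-\nu)\,\frac{\ell+1}{\ell+1+s}\Big]\,\nabla f_d,
$$
which is equivalent to \eqref{res}.
\end{proof}

The weights $\nu$ were chosen so as to produce the factor $s$ in \eqref{res}.
After squaring, it cancels the denominator $1-t$ in Proposition \ref{P1}.

\section{{\bf Proof of Theorems 1.1 and 1.3}}

\noindent
Both theorems follow from one estimate.

\begin{proposition}\label{P3}
Let $f = \sum_{d\geq1}f_d$ be the expansion in spherical harmonics of a
$C^2$-smooth function with mean zero. If $f'' \leq I$, then for $0 \leq t<1$,
\begin{multline*}
\log\int e^{t\rho f}\,d\sigma \leq \rho(\rho+2)\,\frac{t^2}{2(1-t)}\,\|f_1\|_2^2 \\
+ \psi(t)\,\Big[\rho(\rho+6)\,\|f_2\|_2^2 + \rho(\rho+9)\sum_{d\geq3}\|f_d\|_2^2\Big].
\end{multline*}
\end{proposition}

\begin{proof}
We may assume that $t>0$ and that the expansion is finite. Indeed, $f$ can be
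approximated in the $C^2$-norm by polynomials with mean zero, and after
multiplication by constants tending to 1 they satisfy the same bound on the
Hessian.

Apply Proposition \ref{P1} to the field $M$ of Proposition \ref{P2}. The
expression in brackets in \eqref{res} lies between 0 and $\frac{1}{\ell-1+s}$.
By orthogonality and \eqref{norms}, we obtain
$\log\int e^{t\rho f}d\sigma \leq \sum_d C_d\,\|f_d\|_2^2$ with
\begin{equation}\label{Cd}
C_d = \frac{t^2}{2}\,\bigg[\frac{\rho m\ell}{(\ell-1+s)^2} + \beta\nu^2
\bigg(\frac{\rho(\rho+\frac{13}{3})\,\ell(\ell-1)}{(\ell-1+s)^2} +
\frac{(6\rho+1)\,\ell^2}{(\ell+1+s)^2}\bigg)\bigg].
\end{equation}
Recall that $\beta s \leq 1$, according to \eqref{beta}.

If $d=1$, then $\ell=1$. Since $\nu \leq 1$ and
$\frac{\beta s^2}{(2+s)^2} \leq \frac{s}{(2+s)^2} \leq \frac19$,
$$
C_1 \leq \frac{t^2}{2s^2}\,\Big(\rho m + \frac{6\rho+1}{9}\Big)
\leq \rho(\rho+2)\,\frac{t^2}{2(1-t)}.
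$$

Let $d \geq 2$, so that $\ell>2$. From
$\frac{\ell-1+s}{\ell+1+s} \leq \frac{\ell}{\ell+2}$ and
$\ell^2 \leq (\ell-1)(\ell+2)$ it follows that
$$
\frac{\ell^2}{(\ell+1+s)^2} \leq \frac{\ell}{\ell+2}\ \frac{\ell(\ell-1)}{(\ell-1+s)^2}.
$$
Moreover, $\nu \leq \frac{\rho}{\rho+2/3}$, which implies
$\nu^2 \leq \frac{\rho}{\rho+4/3}$. Thus
$$
C_d \leq \frac{t^2}{2}\ \frac{\ell\,\big(\rho m + \beta(\ell-1)K_d\big)}{(\ell-1+s)^2},
\qquad
K_d = \frac{\rho}{\rho+\frac43}\,
\Big(\rho^2 + \frac{13}{3}\,\rho + \frac{(6\rho+1)\,\ell}{\ell+2}\Big).
$$
The last expression in parentheses does not exceed
$\rho^2 + \frac{31}{3}\rho + 1 \leq (\rho+\frac43)(\rho+9)$, so
$K_d \leq \rho(\rho+9)$. For $d=2$ we have
$$
\frac{(6\rho+1)\,\ell}{\ell+2} = \frac{(6\rho+1)(\rho+2)}{2\rho+3} \leq 3\rho+2,
$$
and the same expression is at most
$\rho^2 + \frac{22}{3}\rho + 2 \leq (\rho+\frac43)(\rho+6)$. So
$K_2 \leq \rho(\rho+6)$. As $\rho m \leq \rho(\rho+6)$, it remains to show that
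$$
G(\ell) = \frac{t^2}{2}\cdot\frac{\ell}{\ell-1+s}\cdot
\frac{1+\beta(\ell-1)}{s+(\ell-1)} \leq \psi(t), \qquad \ell \geq 2.
$$
The last two fractions are non-increasing in $\ell$, because $s \leq 1$ and
$\beta s \leq 1$. Using $t = c(1+s) = 2c-c^2$, we conclude that
$$
G(\ell) \leq G(2) = c^2(1+\beta) = c^2 - 2c - 2\log(1-c) = \psi(t).
\qedhere
$$
\end{proof}

To pass to tails, we use $\psi(t) \leq \frac{t^2}{2(1-t)}$ together with a
standard consequence of Chebyshev's inequality: If
$\log\int e^{tX}d\sigma \leq \frac{vt^2}{2(1-t)}$ for all $0 \leq t<1$, then
\begin{equation}\label{Cheb}
\sigma\{X \geq \sqrt{2vx} + x\} \leq e^{-x}, \qquad x>0.
\end{equation}
For $v>0$, this corresponds to the choice $\frac{t}{1-t} = \sqrt{2x/v}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $l = f_1$ and $\rho(\rho+9) \leq (n+3)^2$, Proposition \ref{P3} gives
\eqref{var}. Then \eqref{Bern} follows from \eqref{Cheb} with
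$v = (n+3)^2\Var(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{norms} and approximation in $C^2$ (cf. also [B-C-G, Sections 4-5]),
\begin{equation}\label{Boch}
\int\|f''\|_\HS^2\,d\sigma = \sum_{d\geq1} m\ell\,(m\ell-\rho)\,\|f_d\|_2^2.
\end{equation}
The coefficient for $d=2$ is $2n(n+2) \geq 2\rho(\rho+6)$, and for $d \geq 3$
it is at least $3(n+1)(2n+5) \geq 2\rho(\rho+9)$. Since $f_1=0$, the bound of
Proposition \ref{P3} does not exceed $\frac12\,b^2\psi(t)$, which is
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The inequality \eqref{LM} is \eqref{Cheb} with $v = b^2/2$. For \eqref{psi1},
assume that $b>0$ (otherwise $f=0$) and put $t = 1/(1+1.1\,b)$. Then
$$
\frac{b^2}{2}\,\psi(t) \leq \frac{b^2t^2}{4(1-t)} \leq \frac{1}{4\cdot1.21} < \log\frac54.
$$
Let $y = \int e^{t\rho|f|}d\sigma$. By Jensen's inequality and Theorem \ref{T1}
for $\pm f$,
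$$
y + \frac1y \leq \int\big(e^{t\rho|f|} + e^{-t\rho|f|}\big)\,d\sigma
= \int\big(e^{t\rho f} + e^{-t\rho f}\big)\,d\sigma \leq \frac52.
$$
Hence $y \leq 2$.
\end{proof}

\begin{remark}
Theorem \ref{T2} extends to continuous functions $f$ with mean zero such that
$f(\gamma(x)) - x^2/2$ is concave for every unit speed geodesic $\gamma$.
Indeed, this property is preserved when $f$ is smoothed by averaging over
rotations. For example, for an arbitrary non-empty set $E \subset S^{n-1}$,
the upper deviations of $\frac12\,{\rm dist}(\theta,E)^2$ from its mean obey
\eqref{Bern}, where ${\rm dist}$ is the geodesic distance.
\end{remark}

\section{{\bf Lower Bound on the Laplace Transform}}

\noindent
In the opposite direction, it suffices to exhibit one suitable change of
variables. In this section, $C$ denotes absolute constants which may vary from
line to line.

\begin{proposition}\label{P4}
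If $f$ is $C^2$-smooth with mean zero and $f'' \geq -I$, then for all $t>0$,
$$
\log\int e^{t\rho f}\,d\sigma \geq (1-Ct)\,\frac{t^2\rho^2}{2}\,\|f\|_2^2.
$$
\end{proposition}

\begin{proof}
As before, $f$ may be assumed to be a polynomial. The left-hand side being
non-negative, we may also assume that $t$ is smaller than a suitable absolute
constant. Taylor's formula at a point of maximum shows that
$f \geq \max f - \pi^2/2$, and hence $\max f \leq \pi^2/2$.

Let $u$ solve $-\Delta u = t\rho f$. By \eqref{comm},
$$
2m\,u'' - \Delta(u'') = t\rho\,(f'' - 2fI) \geq -t\rho\,(1+\pi^2)\,I,
$$
so $u'' \geq -6tI$ by Lemma \ref{L2}. Taylor's formula along the full great
circle in the direction of $\nabla u$ gives $0 \geq 2\pi r - 12\pi^2t$, that
is, $r = |\nabla u| \leq 6\pi t$. Therefore, for small $t$,
$$
0 \leq p(r) \leq Ctr, \qquad \log\frac{r}{\sin r} + p(r) \leq (1+Ct)\,\frac{r^2}{2}.
$$
In the notation of \eqref{Jac}, the matrix $B = A-I = u''-pQ$ thus satisfies
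$B \geq -CtI$ and
$$
\|B\|_\HS^2 \leq (1+t)\,\|u''\|_\HS^2 + \Big(1+\frac1t\Big)\rho p^2
\leq (1+t)\,\|u''\|_\HS^2 + Ct\rho r^2.
$$
In particular, $J>0$ everywhere. Hence $T$ is a local diffeomorphism of the
compact, simply connected manifold $S^{n-1}$ to itself, and so it is a
diffeomorphism. Since $-\log\det A = -\Tr B + \Tr\psi(-B)$, we get from
\eqref{beta} that
$$
-\log J \leq -\Delta u + \frac{1+Ct}{2}\,\big(\rho r^2 + \|u''\|_\HS^2\big).
$$

Put $W = t^2\rho^2\|f\|_2^2$. Integration by parts and the first identity in
\eqref{comm} give
$$
\int\big(\rho r^2 + \|u''\|_\HS^2\big)\,d\sigma = \int(\Delta u)^2\,d\sigma = W,
\qquad t\rho\int\langle\nabla f,\nabla u\rangle\,d\sigma = W.
$$
Finally, $f(T) \geq f + \langle\nabla f,\nabla u\rangle - r^2/2$. Changing the
variable and applying Jensen's inequality, we arrive at
$$
\log\int e^{t\rho f}\,d\sigma \geq \int\big(t\rho f(T) + \log J\big)\,d\sigma
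\geq W - \frac t2\,W - \frac{1+Ct}{2}\,W.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Propositions \ref{P3} and \ref{P4} to $f$ when $t>0$ and to $-f$ when
$t<0$, and use $\psi(|t|) \leq \frac{t^2}{2(1-|t|)}$.
\end{proof}

\section{{\bf Optimality of the Constants}}

\noindent
Fix an integer $k \geq 1$. For $n>k$, consider the quadratic harmonic
$$
f(\theta) = \frac12\,\Big(\theta_1^2 + \dots + \theta_k^2 - \frac kn\Big).
$$
Let $\Pi$ be the projection to the first $k$ coordinates. For a unit vector
$e \in \theta^\perp$, we have $\langle f''e,e\rangle = |\Pi e|^2 - |\Pi\theta|^2$,
so that $\|f''\| \leq 1$. From the variance of the beta distribution and
\eqref{Boch},
$$
\|f\|_2^2 = \frac{k(n-k)}{2n^2(n+2)}, \qquad
\int\|f''\|_\HS^2\,d\sigma = 2n(n+2)\,\|f\|_2^2 \leq k.
$$
Thus Theorem \ref{T1} applies with $b^2=k$. As $n \to \infty$, the
distribution of $(n-2)f$ converges weakly to that of
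$$
X_k = \frac12\,(Z_1^2 + \dots + Z_k^2 - k),
$$
where the $Z_i$ are independent standard normal variables. The Laplace
transform of $X_k$ is $e^{k\psi(t)/2}$ for $t<1$ and is infinite for
$t \geq 1$. By Fatou's lemma, \eqref{main} becomes an equality in the limit,
and there is no dimension-free bound for $t \geq 1$.

If \eqref{LM} were true in all dimensions with $c_1b\sqrt x + c_2x$ in place
of $b\sqrt x + x$, we would get
$\P\{X_k \geq c_1\sqrt{kx} + c_2x\} \leq e^{-x}$. Letting $x \to \infty$
forces $c_2 \geq 1$. Letting first $k \to \infty$, we get
$\P\{Z_1 \geq c_1\sqrt{2x}\} \leq e^{-x}$ for all $x>0$, which forces
$c_1 \geq 1$.

Now fix $n$, and suppose that \eqref{main} holds with a factor $\lambda$ in
place of $n-2$. Take the same $f$ with $b^2 = 2n(n+2)\|f\|_2^2$. Comparison of
the terms of order $t^2$ at $t=0$ gives $\lambda \leq \sqrt{n(n+2)} < n+1$.

As for Theorem \ref{T2}, fix $\alpha>0$ and consider
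$$
g(\theta) = \frac{f(\theta) + \alpha\,\theta_1/\sqrt n}{1+\alpha/\sqrt n}.
$$
Then $\|g''\| \leq 1$, and $(n-2)g$ converges in distribution to
$X_k + \alpha Z_1$. The logarithm of the Laplace transform of this variable is
$$
\frac{\alpha^2t^2}{2(1-t)} + \frac k2\,\psi(t),
$$
which is exactly the limit of the right-hand side of \eqref{var} for $g$.

\section{{\bf Appendix. Commutation Formulas}}

\noindent
The identities \eqref{comm} are classical; here is a short verification. In an
orthonormal frame, write $w_{ijk} = \nabla_k\nabla_j\nabla_i w$, and similarly
for other orders. For constant sectional curvature 1, the Ricci identities
read
\begin{align*}
w_{ijk} - w_{ikj} &= \delta_{ik}w_j - \delta_{ij}w_k,\\
w_{ijkl} - w_{ijlk} &= \delta_{il}w_{kj} - \delta_{ik}w_{lj} +
\delta_{jl}w_{ik} - \delta_{jk}w_{il}.
\end{align*}
The first one gives
$$
\sum_k w_{ikk} = \sum_k w_{kik} = (\Delta w)_i + (m-1)\,w_i,
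$$
which is the formula for $\dv w''$. Applying the two identities in turn, we
get
\begin{align*}
\sum_k w_{ijkk} &= \sum_k w_{ikjk} + w_{ij} - \delta_{ij}\Delta w\\
&= \sum_k w_{ikkj} + (m+1)\,w_{ij} - 2\delta_{ij}\Delta w
\, = \, (\Delta w)_{ij} + 2m\,w_{ij} - 2\delta_{ij}\Delta w,
\end{align*}
which is the formula for $\Delta(w'')$.

\end{document}
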